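\documentclass[12pt,a4paper]{article}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\sgn}{\operatorname{sgn}}

\begin{document}

\begin{center}
{\LARGE Sheared MAPS: Visualizing Every Pure State of a Qudit on $4d-5$ Axes with Polynomial Distortion}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The Bloch sphere gives every qubit state its own picture, and distances in the picture reflect physical distinguishability. The multi-axial projective sphere (MAPS) offers a multi-axis picture of a $d$-valued qudit, but only for finitely many states. This paper introduces the ``sheared MAPS'', an explicit display of all pure states on $4d-5$ axes. It preserves the trace distance with distortion $O(d^{7/2})$, and every diagonal phase gate acts on it by swiveling planar markers of fixed length. The number of axes is the least possible when $d=2^k+1$, and is within $2\log_2 d$ of the least possible in general. The classical display with the same number of axes has exponential distortion. We then prove that for every $N\ge 4d-5$ there is a display on $N$ axes with distortion at most $C\,(1+d/(N-4d+6))^C$, where $C$ is an absolute constant. In particular, $(4+\varepsilon)d$ axes give distortion polynomial in $1/\varepsilon$ and independent of $d$. Finally, a display on which the phase gates act as rigid motions needs exactly $d^2-d+1$ axes.
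\end{abstract}

\noindent\textbf{\textit{Keywords}:} Quantum state-space, qudit, Bloch sphere, visualization framework, phase gates, projective space, bi-Lipschitz embedding

\section{Introduction}

A picture of a quantum state supports reasoning only if different states look different and nearby states look alike. The Bloch sphere \cite{bloch} does this for a qubit with three axes. For a qudit, the generalized Bloch vector does it with $d^2-1$ axes, although a pure state has only $2d-2$ real parameters.

Al-Bayaty \cite{maps} proposed a more economical picture, the multi-axial projective sphere (MAPS). It has $d$ axes through the center of one sphere, and each axis is marked with the phases $\pm\omega_d^k$, where $\omega_d=e^{2\pi i/d}$. The associated $PASS_d$ gates are the diagonal unitaries with entries among these phases. A marker has finitely many positions and records no amplitude, so the picture covers finitely many states: basis states and equal-weight superpositions with the listed phases.

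Our goal is a multi-axis picture of the whole pure state-space $\CP^{d-1}$, with a quantitative guarantee on distinguishability. Topology forces about $4d$ axes, and injective pictures of this size have long been known. The difficulty is to keep them stable as $d$ grows. We prove three results.
\begin{enumerate}
\item An explicit display on $4d-5$ axes has distortion at most $459\,d^{7/2}$ (Theorem~\ref{thm:main}).
\item For every $N\ge4d-5$, some display on $N$ axes has distortion at most $C(1+d/(N-4d+6))^C$ (Theorem~\ref{thm:trade}).
\item Rigid action of the $PASS_d$ gates costs exactly $d^2-d+1$ axes (Proposition~\ref{prop:rigid}).
\end{enumerate}
To our knowledge, no polynomial distortion bound was known with $4d+O(1)$ axes, and no bound polynomial in $1/\varepsilon$ and uniform in $d$ was known with $(4+\varepsilon)d$ axes.

Throughout, a state is a pure state taken up to global phase. This includes the superpositions that are called ``mixed'' in \cite{maps}.

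\section{Background and Related Work}

\subsection{Bloch geometry and Majorana constellations}

The generalized Bloch vector \cite{kimura} preserves the trace distance between pure states up to scale, but its size is quadratic in $d$. The Majorana constellation \cite{majorana} uses only $d-1$ unordered points on a sphere. It is not Lipschitz for $d\ge3$, because a perturbation of size $\epsilon$ can move coincident stars by a distance of order $\epsilon^{1/(d-1)}$. Recent treatments include \cite{hanotel} and, for two qubits, \cite{grosse}.

\subsection{Embeddings with few coordinates}

Following James \cite{james}, Heinosaari, Mazzarella and Wolf \cite{hmw} gave $4d-5$ explicit observables that separate all pure states. These are sums along the antidiagonals of the density matrix. Example~\ref{ex:james} shows that their distortion is exponential in $d$. Milgram's construction \cite{milgram,hmw} saves up to $\log_2 d$ further coordinates, and nonembedding theorems show that only $O(\log d)$ can be saved (Section~\ref{sec:lower}). These results concern injectivity and do not control distortion.

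\subsection{Stable embeddings}

Bi-Lipschitz embeddings of quotient spaces are studied in \cite{cim}. For a sufficiently large constant $C$, random families of $Cd$ observables determine pure states with dimension-free stability \cite{cp,krt}. With $(4+\varepsilon)d$ observables, the usual covering argument gives a bound exponential in $1/\varepsilon$. Bodmann and Hammen \cite{bh} obtained explicit error bounds with $6d-3$ measurements, with constants that grow faster than exponentially in $d$.

Recent work on the real analogue proves that random frames at the injectivity threshold are exponentially unstable \cite{shmalo,haggblom}. Their condition number remains superpolynomial with $o(d/\log d)$ extra measurements \cite{why}.

A picture, unlike a measurement, may depend nonlinearly on the density matrix, and we use this freedom. We borrow the antidiagonal indexing from \cite{james}, and phase propagation along a shifted grid from \cite{bh}. We pair levels by the classical monotone (quantile) coupling. Theorem~\ref{thm:trade} also uses the combination of an expanding graph with an erasure-robust frame from \cite{abfm,fm}.

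\section{Methods}

For unit vectors $\psi,\psi'$, the trace distance is $T=\sqrt{1-|\langle\psi|\psi'\rangle|^2}$. It satisfies
\begin{equation}\label{eq:T}
T=\min_{c\in\C}\|c\psi-\psi'\|_2,\qquad \min_{|\theta|=1}\|\theta\psi-\psi'\|_2\le\sqrt2\,T .
\end{equation}
An unmarked norm is Euclidean, and $|U|$ is the length of a set $U\subset\R$. We put $\sgn a=a/|a|$ for $a\neq0$ and $\sgn0=1$. We use two elementary inequalities:
\begin{equation}\label{eq:elem}
\min(|a|,|b|)\,|\sgn a-\sgn b|\le|a-b|,\qquad
\|z\|_1\,\|\hat z-\hat z'\|_1\le2\|z-z'\|_1 .
\end{equation}
Here $\hat z=z/\|z\|_1$, and $\hat z$ is the basis vector $e_0$ if $z=0$.

\begin{definition}
A \emph{display on $N$ axes} is a map $F:\CP^{d-1}\to\R^N$. Its coordinates are drawn as one marker on each of $N$ axes through the center of a sphere. It has \emph{distortion at most} $\kappa$ if, for some $b>0$ and all states,
\[
b\,T(\psi,\psi')\le\|F(\psi)-F(\psi')\|\le \kappa b\,T(\psi,\psi').
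\]
\end{definition}

\subsection{Sheared multi-axial projective sphere}

Let $x=(x_0,\dots,x_{d-1})\in\C^d$ with $\|x\|_1=1$. Cut $[0,1)$ into the consecutive intervals
\[
I_j=[c_{j-1},c_j),\qquad c_j=|x_0|+\dots+|x_j|,\qquad c_{-1}=0 .
\]
For $u\in I_j$, define the label $J_x(u)=j$ and the phase $s_x(u)=\sgn x_j$. We call this the \emph{tape} of $x$.

Take two such vectors $x,y$, an interval $U$, and a shift $\tau$ with $U$ and $U+\tau$ contained in $[0,1)$. Define
\begin{equation}\label{eq:pair}
P(x,y;U,\tau)=\int_U\overline{s_x(u)}\,s_y(u+\tau)\;e_{J_x(u)+J_y(u+\tau)}\,du\ \in\C^{2d-1},
\end{equation}
where $e_0,\dots,e_{2d-2}$ is the standard basis. We call its coordinates \emph{slots}.

The set of $u\in U$ with $J_x(u)+J_y(u+\tau)=k$ is an interval, the $k$th \emph{cell}. Both labels are nondecreasing in $u$, so each nonempty cell carries a single pair of labels $(i,j)$. There is therefore no cancellation in Eq.~(\ref{eq:pair}). The modulus $|P_k|$ is the length of the cell, the phase of $P_k$ is $\overline{\sgn x_i}\,\sgn y_j$, and $\|P\|_1=|U|$.

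\begin{definition}\label{def:sheared}
Let $d\ge2$ and $h=1/(2d)$, and put $P(x)=P(x,x;[0,1-h),h)$. The \emph{sheared MAPS} of a state $\psi$ is
\begin{equation}\label{eq:F}
F(\psi)=\bigl(P_0-P_{2d-2};\ P_1,\dots,P_{2d-3}\bigr)\in\R\times\C^{2d-3}=\R^{4d-5},\qquad P=P(\hat\psi).
\end{equation}
\end{definition}

In words, we slide the tape along itself by $h$, and record the length and relative phase of each overlap. The end slots have labels $(0,0)$ and $(d-1,d-1)$, so $P_0$ and $P_{2d-2}$ are real and nonnegative. A global phase cancels in Eq.~(\ref{eq:pair}). The picture has one real marker and $2d-3$ planar markers, each planar marker occupying two axes.

\subsection{Phase gates as swivels}

A diagonal unitary $\operatorname{diag}(\theta_0,\dots,\theta_{d-1})$ leaves all intervals $I_j$ unchanged. Hence it acts by
\begin{equation}\label{eq:swivel}
P_k\longmapsto\bar\theta_i\theta_j\,P_k,\qquad\text{where $(i,j)$ labels the $k$th cell}.
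\end{equation}
The real marker stays fixed, and every planar marker turns while keeping its length. This rule covers all $PASS_d$ gates and all other diagonal gates. The labels $(i,j)$ depend on the amplitudes. Proposition~\ref{prop:rigid} shows that a state-independent rigid action would require quadratically many axes.

\section{Results}

\subsection{Polynomial distortion on $4d-5$ axes}

\begin{theorem}\label{thm:main}
For every $d\ge2$ and all states $\psi,\psi'$, the sheared MAPS satisfies
\[
\frac{T(\psi,\psi')}{17\,d^{5/2}}\le\|F(\psi)-F(\psi')\|\le27\,d\;T(\psi,\psi').
\]
\end{theorem}

The first lemma gives the upper bound, and the second gives the lower bound. Primes denote the objects attached to the second state, and $\Delta$ denotes the difference between the two.

\begin{lemma}\label{lem:up}
Let $x,x',y,y'\in\C^d$ have $\ell_1$-norm $1$. Put $\delta_x=\|x-x'\|_1$ and $\delta_y=\|y-y'\|_1$. Then:
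\begin{enumerate}
\item[(a)] $|\{u:J_x(u)\ne J_{x'}(u)\}|\le d\,\delta_x/2$;
\item[(b)] $|P_k(x,y;U,\tau)-P_k(x',y';U,\tau)|\le3(\delta_x+\delta_y)$ for every $k$.
\end{enumerate}
\end{lemma}

\begin{proof}
The moduli of $x$ and $x'$ have the same sum, so $|c_j-c_j'|\le\delta_x/2$ for every $j$. A point where the labels differ lies between $c_j$ and $c'_j$ for some $j$. This proves (a), and it also gives $|I_j\setminus I_j'|\le\delta_x$.

For (b), let $V$ and $V'$ be the two $k$th cells. Let $V_0\subset V\cap V'$ be the set where the two pairs of labels agree. If $V$ has labels $(i,j)$, then a point $u\in V\setminus V_0$ has $J_{x'}(u)\ne i$ or $J_{y'}(u+\tau)\ne j$. Hence $|V\setminus V_0|\le\delta_x+\delta_y$. The same bound holds for $V'\setminus V_0$.

On $V_0$, the integrands differ by at most $|\sgn x_i-\sgn x_i'|+|\sgn y_j-\sgn y'_j|$. Also $|V_0|\le\min(|x_i|,|x_i'|,|y_j|,|y_j'|)$. By Eq.~(\ref{eq:elem}), this part contributes at most $\delta_x+\delta_y$.
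\end{proof}

\begin{lemma}\label{lem:low}
Let $x,x'\in\C^d$ have $\ell_1$-norm $1$. Put $\eta=\|P(x)-P(x')\|_1$ and $\mu=\max(\|x\|_2,\|x'\|_2)$. There is a phase $\theta$ with
\[
\|\theta x-x'\|_2\le6d^2\mu\,\eta .
\]
\end{lemma}

\begin{proof}
Write $J,s$ and $J',s'$ for the two tapes. On $[0,1-h)$ put
\[
M(u)=J(u)+J(u+h),\qquad \sigma(u)=\overline{s(u)}\,s(u+h),
\]
and define $M',\sigma'$ in the same way.

\emph{The slots mostly agree.} We have $\{M\le k\}=[0,t_k)$, where $t_k=\sum_{l\le k}|P_l(x)|$. Both vectors $P(x)$ and $P(x')$ have $\ell_1$-norm $1-h$, so $|t_k-t_k'|\le\eta/2$. Summing over $0\le k\le2d-3$ gives $|\{M\ne M'\}|\le(d-1)\eta$.

For $u\in[0,h)$, consider the grid $u_r=u+rh$ with $0\le r\le2d-1$. Call $u$ \emph{good} if $M(u_r)=M'(u_r)$ for all $r\le2d-2$, and \emph{bad} otherwise. The bad points have total length at most $(d-1)\eta$.

\emph{The labels agree on a good grid.} Let $u$ be good and put $D_r=J(u_r)-J'(u_r)$. Then $D_{r+1}=-D_r$ for all $r\le 2d-2$. The grid has $2d-1$ steps, and each of $J$ and $J'$ changes in at most $d-1$ of them. In some step neither changes. There $D_{r+1}=D_r$, so $D_r=0$. It follows that $D_r=0$ for every $r$.

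\emph{The phases propagate.} Put $g=s'\bar s$ and $E(u)=\sum_{r=0}^{2d-2}|\sigma(u_r)-\sigma'(u_r)|$. On the $k$th cell we have $\sigma=\sgn P_k(x)$, and similarly for $\sigma'$. Hence Eq.~(\ref{eq:elem}) gives
\[
\int_{\text{good}}E(u)\,du\le\sum_k\min\bigl(|P_k(x)|,|P_k(x')|\bigr)\,\bigl|\sgn P_k(x)-\sgn P_k(x')\bigr|\le\eta .
\]
Choose $a$ with $|x_a|\ge1/d$, and put $\theta=\sgn x_a'\,\overline{\sgn x_a}$. Every grid meets $I_a$, since $|I_a|>h$. On a good grid, $g=\theta$ at such a point. Moreover $|g(u_{r+1})-g(u_r)|=|\sigma(u_r)-\sigma'(u_r)|$. Therefore $|g(u_r)-\theta|\le E(u)$ at every point of a good grid.

\emph{Averaging over grids.} Put $X(u)=\sum_{r=0}^{2d-1}s(u_r)\,e_{J(u_r)}\in\C^d$, so that $x=\int_0^hX(u)\,du$. The interval $I_j$ contains at most $2d|x_j|+1$ grid points, and $\|x\|_2\ge d^{-1/2}$. Thus
\[
\|X(u)\|_2\le2d\|x\|_2+\sqrt d\le3d\mu ,
\]
and the same bound holds for $X'(u)$. For good $u$, the preceding two paragraphs give $\|\theta X(u)-X'(u)\|_2\le3d\mu E(u)$. For bad $u$, this norm is at most $6d\mu$. Integration yields
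\[
\|\theta x-x'\|_2\le3d\mu\eta+6d\mu(d-1)\eta\le6d^2\mu\eta .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Choose unit representatives with $\|\psi-\psi'\|_2\le\sqrt2\,T$. Since $\|\psi\|_1\ge1$, Eq.~(\ref{eq:elem}) gives $\delta:=\|\hat\psi-\hat\psi'\|_1\le\sqrt{8d}\,T$. By Lemma~\ref{lem:up}(b), $|\Delta P_k|\le6\delta$ for every $k$. Hence
\[
\|\Delta F\|^2\le(2d-3+4)\cdot36\,\delta^2\le720\,d^2T^2\le(27\,d\,T)^2 .
\]

For the lower bound, put $\alpha=\Delta P_0$, $\beta=\Delta P_{2d-2}$ and $S=\sum_{k=1}^{2d-3}|\Delta P_k|$. The end slots are nonnegative and $\|P\|_1$ is constant, so $|\alpha+\beta|\le S$. For real numbers, $|\alpha|+|\beta|=\max(|\alpha+\beta|,|\alpha-\beta|)$. By the Cauchy--Schwarz inequality,
\[
\eta=\|\Delta P\|_1\le2S+|\alpha-\beta|\le\sqrt{8d}\,\|\Delta F\| .
\]
Dividing the conclusion of Lemma~\ref{lem:low} by $\mu$ and using Eq.~(\ref{eq:T}) gives
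\[
T\le6d^2\eta\le17\,d^{5/2}\|\Delta F\|.\qedhere
\]
\end{proof}

For real amplitudes, all $P_k$ are real. The same formula therefore embeds $\mathbb{RP}^{d-1}$ in $\R^{2d-2}$ with the same distortion bound.

\subsection{Trading axes for distortion}

\begin{theorem}\label{thm:trade}
There is an absolute constant $C$ such that, for all $d\ge2$ and $N\ge4d-5$, some display on $N$ axes has distortion at most
\[
C\Bigl(1+\frac d{N-4d+6}\Bigr)^{C}.
\]
\end{theorem}

We split a slightly redundant encoding of the state into blocks, and shear each block separately. The unused ends of the tapes then link different blocks. These links use, up to a small error, only as many slots as the blocks leave empty. Consequently, differences of pictures lie near a small family of coordinate subspaces, and a random projection preserves them.

We need two facts about real matrices with independent standard Gaussian entries \cite[Propositions 10.1 and 10.4]{hmt}. An $N\times M$ such matrix has expected operator norm at most $\sqrt N+\sqrt M$. Its norm is therefore at most $3(\sqrt N+\sqrt M)$ with probability at least $2/3$. Also, a $(k+p)\times k$ such matrix $\Gamma$, with $k\ge2$ and $p\ge4$, satisfies
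\begin{equation}\label{eq:gauss}
\Pr\Bigl[\sigma_{\min}(\Gamma)\le\frac{p+1}{e\,v\sqrt{k+p}}\Bigr]\le v^{-(p+1)}\qquad(v\ge1).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:trade}]
Fix an integer $q\ge6$ and suppose $d\ge8q^5$. Steps 1--6 construct a display on at most $(4+48/q)d$ axes with distortion polynomial in $q$. We write $X\lesssim Y$ if $X\le C'q^{C'}Y$ for an absolute constant $C'$. Put
\[
K=8q^2,\qquad m=qK,\qquad a=\Bigl\lceil\frac{(1+1/q)d}{qm}\Bigr\rceil,\qquad n=(q+6)a,\qquad D=nm .
\]
Since $qm\le d/q$, we have $d+d/q\le qam\le(1+2/q)d$. It follows that
\[
D\le(1+10/q)d\le3d,\qquad n\le d/q,\qquad n\le2qa .
\]
Write $[n]=\{1,\dots,n\}$.

\medskip\noindent\emph{Step 1: An encoding and a graph.}
View $\C^D$ as $n$ blocks of size $m$. There is a matrix $A:\C^d\to\C^D$ with $\|A\|\le1$ such that
\begin{equation}\label{eq:frame}
\|x\|\lesssim\|A_Sx\|\qquad\text{for all $x\in\C^d$ and all $S\subset[n]$ with $|S|\ge n-6a$},
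\end{equation}
where $A_S$ keeps the blocks in $S$.

To see this, take a real Gaussian matrix. For $|S|=n-6a=qa$, apply Eq.~(\ref{eq:gauss}) with $p=qam-d\ge d/q\ge n$ and $v=4$. The total failure probability is at most $2^n4^{-(p+1)}\le1/4$. So with positive probability the norm is $O(\sqrt d)$ and all these smallest singular values are at least a constant times $\sqrt d/q$. Rescaling gives $A$.

There are also permutations $\pi_1,\dots,\pi_K$ of $[n]$ with the following property:
\begin{equation}\label{eq:graph}
\text{if $|W|=a$, then fewer than $a$ indices $t$ have $\pi_k(t)\notin W$ for all $k$.}
\end{equation}
Indeed, a uniform permutation maps a given $a$-set outside $W$ with probability at most $(1-a/n)^a\le e^{-n/(4q^2)}$. For $K$ independent permutations, a union bound over pairs of sets gives failure probability at most $4^ne^{-2n}<1$.

\medskip\noindent\emph{Step 2: Blocks and links.}
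From now on, tapes have $m$ levels and $h=1/(2m)$. For $z,y\in\C^m$, put
\[
Q(z,y;U,\tau)=\min(\|z\|_1,\|y\|_1)\,P(\hat z,\hat y;U,\tau).
\]
Lemma~\ref{lem:up}(b), Eq.~(\ref{eq:elem}) and $\|P\|_1\le1$ give
\begin{equation}\label{eq:Q}
\|Q(z,y)-Q(z',y')\|\lesssim\|z-z'\|+\|y-y'\|,\qquad Q(\alpha z,\beta y)=\bar\alpha\beta\,Q(z,y),
\end{equation}
for fixed $U,\tau$ and for phases $\alpha,\beta$.

Let $x\in\C^d$ be a unit vector, and write $Ax=(z^1,\dots,z^n)$. Put $b_k=kh/K$ and $U_k=[1-h+b_{k-1},\,1-h+b_k)$. For $t\in[n]$ and $1\le k\le K$, define
\[
\Phi_t(x)=Q(z^t,z^t;[0,1-h),h),\qquad \Lambda_{t,k}(x)=Q(z^t,z^{\pi_k(t)};U_k,h-1).
\]
Thus $\Lambda_{t,k}$ pairs the $k$th piece of the tail of one tape with the $k$th piece of the head of another.

Both families are unchanged by a global phase. Each block enters at most $2K$ links. For two unit vectors $x,x'$ at trace distance $T$, Eqs.~(\ref{eq:T}) and (\ref{eq:Q}) therefore give
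\begin{equation}\label{eq:upper}
\|\Delta\Phi\|+\|\Delta\Lambda\|\lesssim T .
\end{equation}

\medskip\noindent\emph{Step 3: Each block is determined up to a phase.}
Put $w_t=\|z^t\|_1$. Choose a phase $\theta_t$ minimizing $r_t=\|\theta_tz^t-z'^t\|$. We have $\Phi_t=w_tP(\hat z^t)$ and $\|\Phi_t\|_1=(1-h)w_t$. Hence
\[
(1-h)|w_t-w_t'|\le\|\Delta\Phi_t\|_1,\qquad w_t\|P(\hat z^t)-P(\hat z'^t)\|_1\le2\|\Delta\Phi_t\|_1 .
\]
Lemma~\ref{lem:low}, with $m$ levels and $\mu\le1$, gives $r_t\le(12m^2+2)\|\Delta\Phi_t\|_1$. Consequently
\begin{equation}\label{eq:R}
R:=\Bigl(\sum_tr_t^2\Bigr)^{1/2}\lesssim\|\Delta\Phi\| .
\end{equation}

\medskip\noindent\emph{Step 4: The links align the phases.}
Write $t^*=\pi_k(t)$. By Eq.~(\ref{eq:Q}),
\[
\|\Lambda_{t,k}(x')-\bar\theta_t\theta_{t^*}\Lambda_{t,k}(x)\|\lesssim r_t+r_{t^*}.
\]
Also $\|\Lambda_{t,k}(x)\|_1=\min(w_t,w_{t^*})\,h/K$. Therefore
\[
\min(w_t,w_{t^*})\,|\theta_t-\theta_{t^*}|\lesssim\|\Delta\Lambda_{t,k}\|+r_t+r_{t^*}.
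\]
Squaring, summing and using Eq.~(\ref{eq:R}), we obtain
\[
\mathcal E:=\sum_{t,k}\min(w_t,w_{\pi_k(t)})^2\,|\theta_t-\theta_{\pi_k(t)}|^2\lesssim\|\Delta\Phi\|^2+\|\Delta\Lambda\|^2 .
\]

Let $H$ consist of $2a$ indices with the largest $w_t$. For each of the functions $f(t)=\operatorname{Re}\theta_t$ and $f(t)=\operatorname{Im}\theta_t$, choose a median $c_f$ of $f$ on $H$. Split $H$ into two $a$-sets, with $f\le c_f$ on one and $f\ge c_f$ on the other. Let $S$ be the set of $t\notin H$ that have a neighbor $\pi_k(t)$ in each of these four sets. By Eq.~(\ref{eq:graph}), $|S|\ge n-6a$.

For each $t\in S$ and each $f$, some neighbor $t^*\in H$ has $c_f$ lying between $f(t)$ and $f(t^*)$. Since $w_t\le w_{t^*}$,
\[
w_t\,|f(t)-c_f|\le\min(w_t,w_{t^*})\,|f(t)-f(t^*)| .
\]
Let $c\in\C$ have the two medians as its real and imaginary parts. Then $\sum_{t\in S}w_t^2|\theta_t-c|^2\le\mathcal E$, so $\|A_S(cx-x')\|\le\sqrt{\mathcal E}+R$. Eqs.~(\ref{eq:T}) and (\ref{eq:frame}) now give
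\begin{equation}\label{eq:lower}
T\lesssim\|\Delta\Phi\|+\|\Delta\Lambda\| .
\end{equation}

\medskip\noindent\emph{Step 5: Differences occupy few slots.}
Let $J_t,J_t'$ be the labels of $\hat z^t,\hat z'^t$. The functions $J_t^-=\min(J_t,J_t')$ and $J_t^+=\max(J_t,J_t')$ are nondecreasing. Set $J_t^+(1)=m-1$. Both $\Phi_t(x)$ and $\Phi_t(x')$ are supported in the slot interval
\begin{equation}\label{eq:slots1}
\bigl[\,J_t^-(h),\ J_t^+(1-h)+m-1\,\bigr].
\end{equation}

Consider a link $(t,k)$, again with $t^*=\pi_k(t)$. Call $u\in U_k$ \emph{regular} if $J_t(u)=J_t'(u)$ and $J_{t^*}(u+h-1)=J'_{t^*}(u+h-1)$. For both states, the regular points contribute only to slots in
\begin{equation}\label{eq:slots2}
\bigl[\,J_t^+(1-h+b_{k-1})+J_{t^*}^-(b_{k-1}),\ \ J_t^+(1-h+b_k)+J_{t^*}^-(b_k)\,\bigr].
\end{equation}
Each $\pi_k$ is a permutation, so the sizes of the intervals in Eq.~(\ref{eq:slots2}) telescope. Their sum is at most
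\[
\sum_t\bigl(m-1-J_t^+(1-h)+J_t^-(h)+K\bigr).
\]
The intervals in Eq.~(\ref{eq:slots1}) have total size $\sum_t\bigl(m+J_t^+(1-h)-J_t^-(h)\bigr)$. The label terms cancel, and the total number of slots is at most $n(2m+K)=(2+1/q)D$.

The irregular points contribute to $\Lambda_{t,k}(x)$ a vector of norm at most
\[
w_t\,|\{J_t\ne J_t'\}|+w_{t^*}\,|\{J_{t^*}\ne J'_{t^*}\}|\lesssim r_t+r_{t^*}.
\]
Here we applied Lemma~\ref{lem:up}(a) and Eq.~(\ref{eq:elem}) to the vectors of moduli. The same bound holds for $x'$. By Eq.~(\ref{eq:R}), we can therefore write
\begin{equation}\label{eq:split}
\Delta\Lambda=\lambda+\xi,\qquad\|\xi\|\le B\,\|\Delta\Phi\| .
\end{equation}
The vector $\lambda$ is supported in the intervals of Eq.~(\ref{eq:slots2}), and $B$ depends only on $q$ and satisfies $1\le B\lesssim1$.

Let $\mathcal V$ be the family of coordinate subspaces specified by one slot interval for each $\Phi_t$ and each $\Lambda_{t,k}$, with at most $(2+1/q)D$ slots in total. This family does not depend on $x,x'$. For every real $\delta$, the vector $(\Delta\Phi,\delta\lambda)$ lies in a member of $\mathcal V$. Each member has real dimension at most $k_0=\lfloor(4+2/q)D\rfloor$, and
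\[
|\mathcal V|\le(2m)^{2(K+1)n}\le(2m)^{4D/q}\le(2m)^{12d/q}.
\]

\medskip\noindent\emph{Step 6: Projection.}
The pair $(\Phi,\Lambda)$ lies in a real space of dimension $M_0=2(2m-1)(K+1)n\lesssim d$. Put $p=\lceil d/q\rceil$ and $N_0=k_0+p$. Then
\[
N_0\le(4+2/q)(1+10/q)d+2d/q\le(4+48/q)d .
\]
Take an $N_0\times M_0$ Gaussian matrix. Apply Eq.~(\ref{eq:gauss}) with $v=3(2m)^{12}$ to its restriction to each member of $\mathcal V$, enlarged to dimension $k_0$. The total failure probability is at most $1/3$. After rescaling, we obtain a matrix $G$ and a number $\gamma\in(0,1]$ with
\[
\|G\|\le1,\qquad 1/\gamma\lesssim1,\qquad\|Gy\|\ge\gamma\|y\|\quad\text{for all }y\in\textstyle\bigcup\mathcal V .
\]
Put $\delta=\gamma/(2B)$, and define the display $\widetilde F(x)=G(\Phi(x),\delta\Lambda(x))$. Eq.~(\ref{eq:upper}) gives $\|\Delta\widetilde F\|\lesssim T$. In the other direction, Eq.~(\ref{eq:split}) gives
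\[
\|\Delta\widetilde F\|\ge\gamma\|(\Delta\Phi,\delta\lambda)\|-\delta\|\xi\|\ge\tfrac\gamma2\|(\Delta\Phi,\delta\lambda)\| .
\]
Since $\|\Delta\Lambda\|\le\|\lambda\|+B\|\Delta\Phi\|$ and $1/\delta\lesssim1$, Eq.~(\ref{eq:lower}) gives $T\lesssim\|\Delta\widetilde F\|$. Thus $\widetilde F$ has distortion polynomial in $q$.

\medskip\noindent\emph{Step 7: All $d$ and $N$.}
Put $s=N-4d+6\ge1$ and $\rho=1+d/s$. Surplus axes can be left at zero. If $s<12$, then $d<12\rho$, and Theorem~\ref{thm:main} suffices.

Otherwise, take $q=\max(6,\lceil96d/s\rceil)\le96\rho$. Then $(4+48/q)d\le4d+s/2\le N$. If $d\ge8q^5$, use Steps 1--6. If $d<8q^5$, use Theorem~\ref{thm:main}. In each case the distortion is polynomial in $\rho$.
\end{proof}

\subsection{Necessary numbers of axes}\label{sec:lower}

The first proposition is classical. We include it to show how close Theorem~\ref{thm:main} is to the minimum number of axes. Let $\alpha(n)$ be the number of ones in the binary expansion of $n$, so that $\alpha(d-1)\le\log_2d$.

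\begin{proposition}\label{prop:top}
Let $F$ be a continuous injective display on $N$ axes. If $d=2^k+1$, then $N\ge4d-5$. If $d\ge9$, then $N\ge4d-3-2\alpha(d-1)$.
\end{proposition}

\begin{proof}
For the first claim we follow the computation of Feder \cite{feder}. Let $X$ be the space of ordered pairs of orthogonal states, and let $u$ be the mod $2$ class of the double cover $X\to X/\text{swap}$. The map $F(\psi)-F(\psi')$ is odd and nowhere zero on $X$, so $u^N=0$.

The quotient is the projectivization of a real rank-$3$ bundle over the Grassmannian of $2$-planes in $\C^d$. Its fiber consists of the traceless Hermitian operators on the plane. Its total Stiefel--Whitney class is $1+c$, where $c$ is the first Chern class of the tautological bundle modulo $2$. Hence $u^3=cu$ and $u^{4d-6}=c^{2d-4}u^2$. The top class $c^{2d-4}$ evaluates to the $(d-2)$th Catalan number modulo $2$. That number is odd when $d-2=2^k-1$. So $u^{4d-6}\ne0$, and $N\ge4d-5$.

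For the second claim, put $n=d-1$. Atiyah and Hirzebruch \cite{ah} proved that $\CP^n$ has no smooth embedding in $\R^{4n-2\alpha(n)}$. By Haefliger \cite{haefliger}, a closed smooth $l$-manifold that embeds topologically in $\R^{N'}$ also embeds smoothly there, provided $2N'\ge3(l+1)$. This condition holds for $l=2n$ and $N'=4n-2\alpha(n)$ when $n\ge8$.
\end{proof}

We say that a gate $g$ \emph{acts rigidly} on a display $F$ if there is an isometry $R_g$ of $\R^N$ with $F(g\psi)=R_gF(\psi)$ for all $\psi$. The corresponding question for the full group $SU(d)$ is treated in \cite{wangyin}.

\begin{proposition}\label{prop:rigid}
For $d\ge3$, the least number of axes of a continuous injective display on which all $PASS_d$ gates act rigidly is $d^2-d+1$.
\end{proposition}

\begin{proof}
The numbers $\pm\omega_d^k$ form a cyclic group of order $\nu\ge4$. Restrict the isometries to the affine hull of the image, and put the origin at $F(|0\rangle)$. They then form an orthogonal representation of the group of $PASS_d$ gates. Its fixed subspace $W_0$ is nonzero, because it contains $F(|1\rangle)$.

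For $i<j$, let $W_{ij}$ be the real subspace belonging to the nontrivial characters of the form $(\theta_i/\theta_j)^r$. Different pairs give disjoint sets of characters, so $W_0$ and all the $W_{ij}$ are mutually orthogonal. The picture of $(|i\rangle+|j\rangle)/\sqrt2$ is fixed by every gate with $\theta_i=\theta_j$. It therefore lies in $W_0\oplus W_{ij}$. Its orbit has $\nu>2$ points, so $\dim W_{ij}\ge2$. This gives $N\ge1+d(d-1)$.

Conversely, display the entries $\varrho_{ij}$, $i<j$, of $\varrho=|\psi\rangle\langle\psi|$, together with $\sum_jj\varrho_{jj}$. Diagonal gates act rigidly on these coordinates. It remains to recover the diagonal of $\varrho$. If the support of $\psi$ has at least two elements, the off-diagonal entries determine it. With at least three elements, $\varrho_{ii}=|\varrho_{ij}\varrho_{ik}/\varrho_{jk}|$ for distinct $i,j,k$ in the support. With exactly two, the trace and the last coordinate determine both diagonal entries. If all off-diagonal entries vanish, the last coordinate identifies the basis state.
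\end{proof}

\subsection{Examples}

\begin{example}[Qutrit states]
For $d=3$, the shear is $h=1/6$ and there are seven axes, which is the minimum. With $\omega=\omega_3$, Definition~\ref{def:sheared} gives the following pictures.
\begin{center}
\begin{tabular}{ll}
\toprule
State (unnormalized) & $(P_0-P_4;\ P_1,P_2,P_3)$\\
\midrule
$|0\rangle$ & $(5/6;\ 0,\ 0,\ 0)$\\
$|0\rangle+|1\rangle+|2\rangle$ & $(0;\ 1/6,\ 1/6,\ 1/6)$\\
$|0\rangle+\omega|1\rangle+\omega^2|2\rangle$ & $(0;\ \omega/6,\ 1/6,\ \omega/6)$\\
$|0\rangle+i|2\rangle$ & $(0;\ 0,\ i/6,\ 0)$\\
$|0\rangle+2|1\rangle+3i|2\rangle$ & $(-1/3;\ 1/6,\ 1/6,\ i/6)$\\
\bottomrule
\end{tabular}
\end{center}
The last two states cannot be drawn on the original MAPS. In the fourth row, the shear bridges the empty level $|1\rangle$ and retains the relative phase of $|0\rangle$ and $|2\rangle$.
\end{example}

\begin{example}[A swivel]
Apply the $PASS_3$ gate $\operatorname{diag}(\omega^2,-\omega,-1)$ to the second state in the table. Its three planar markers have labels $(0,1)$, $(1,1)$ and $(1,2)$. By Eq.~(\ref{eq:swivel}), the new picture is $(0;\ -\omega^2/6,\ 1/6,\ \omega^2/6)$.
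\end{example}

\begin{example}[The classical display on $4d-5$ axes]\label{ex:james}
On a real unit vector $x$, the nonzero readings of the antidiagonal display of \cite{hmw} are coefficients of the polynomial $(\sum_jx_jz^j)^2$. For $d\ge4$, put
\[
n=\lfloor d/2\rfloor-1,\qquad f=(1+z^2)^n,\qquad g=z(1-z^2)^n,\qquad b=\tbinom{2n}{n}.
\]
The coefficient vectors of $f$, $g$ and $fg=z(1-z^4)^n$ all have squared norm $b$, and $f\perp g$. Hence $(f\pm g)/\sqrt{2b}$ are orthogonal states. Their readings differ by at most $\|2fg/b\|=2/\sqrt b$. The readings of $|0\rangle$ and $|1\rangle$ differ by at least $1$. The distortion is therefore at least $\sqrt b/2=2^{d/2-O(\log d)}$, compared with $O(d^{7/2})$ for the sheared MAPS.
\end{example}

\begin{example}[A few extra axes]
By Theorem~\ref{thm:trade}, $4d+\lceil d/\log d\rceil$ axes suffice for distortion polylogarithmic in $d$. For fixed $0<\varepsilon\le1$, $\lceil(4+\varepsilon)d\rceil$ axes suffice for distortion $(2/\varepsilon)^{O(1)}$. By Proposition~\ref{prop:top}, the constant $4$ cannot be lowered.
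\end{example}

\section{Conclusions}

The sheared MAPS extends multi-axis visualization from finitely many qudit states to all pure states. It uses $4d-5$ axes, which is optimal for infinitely many $d$. Its distortion is polynomial in $d$, and diagonal gates act on it by a simple swivel rule. With $(4+\varepsilon)d$ axes, the distortion can be made polynomial in $1/\varepsilon$ and independent of the dimension.

These results have limits. The readings are nonlinear in the density matrix, so they describe pictures and not measurement schemes. The display in Theorem~\ref{thm:trade} is obtained probabilistically and need not obey the swivel rule. The constants and exponents are not optimized, so the proven advantage in Example~\ref{ex:james} applies only for large $d$.

Two questions remain open. The first is whether $4d+O(1)$ axes allow distortion bounded independently of $d$. The second is whether polynomial distortion is possible with Milgram's slightly smaller number of axes.

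\section*{Data Availability}
No data were generated or analyzed. All examples follow directly from the stated formulas.

\end{document}
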